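# A short proof of the Caldiroli–Cora–Iacopetti theorems on Delaunay annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caldiroli, Cora and Iacopetti described the degenerate symmetric sections of unduloids and nodoids. They deduced existence and nonexistence theorems for annuli with fixed boundary and prescribed, almost constant mean curvature. We give short proofs of their four theorems, correcting one regularity assertion. The degeneracy theorem follows by calculus from the system $v'=-wy,\ w'=vy,\ y'=vw$, without elliptic functions or Floquet theory, and with sharp thresholds. Existence in the degenerate case needs one application of the implicit function theorem.

## 1. Results

### 1.1 Degeneracy

Fix $a\in(-1,0)\cup(0,\infty)$ and put $\gamma=a(1+a)$ and $b=1+2a$. Let $x,z$ solve
$$x''=(1+2\gamma)x-2x^3,\qquad z'=x^2-\gamma,\qquad x(0)=1+a,\quad x'(0)=z(0)=0 .$$
Then $x$ is even, $z$ is odd, and conservation of energy gives
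$$x'^2=\big((1+a)^2-x^2\big)(x^2-a^2)=x^2-z'^2. \tag{1}$$
If $a=-\frac12$, then $x\equiv\frac12$. Otherwise $x$ oscillates between $1+a$ and $|a|$ with least period $2\tau$, and $x'$ vanishes exactly on $\tau\mathbb Z$. In that case we write $t_k=(k+\frac12)\tau$.

The Delaunay surface is $X(t,\theta)=(x\cos\theta,x\sin\theta,z)$, with unit normal $N=X_t\wedge X_\theta/x^2$. Let $\mathfrak M$ denote mean curvature. The Jacobi operator is $L\varphi=\partial_s\mathfrak M(X+s\varphi N)|_{s=0}$.

Fix $\alpha\in(0,1)$. For $T>0$ set $\Omega=[-T,T]\times\mathbb S^1$ and
$$\mathcal X=\{\varphi\in C^{2,\alpha}(\Omega):\ \varphi\text{ even in }t,\ \varphi|_{\partial\Omega}=0\},\qquad K=\ker L|_{\mathcal X}.$$
Let $\mathcal T_a$ be the set of $T>0$ for which $K\neq0$. For each integer $j\ge0$ there is a unique even function $u_j(t)$ on $\mathbb R$ with $u_j(0)=1$ and $L(u_j\cos j\theta)=0$ (see §2). Let $\mathcal T_{a,j}$ be its set of positive zeros.

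**Theorem 1.** We have $\mathcal T_a=\bigcup_{j\ge0}\mathcal T_{a,j}$. Moreover:

- **(a)** $\mathcal T_{a,0}=\{T_{a,k}:k\ge0\}$, where $k\tau<T_{a,k}<t_k$ if $a\ne-\frac12$, and $T_{a,k}=(k+\frac12)\pi$ if $a=-\frac12$.
- **(b)** If $a<0$, then $\mathcal T_{a,j}=\varnothing$ for all $j\ge1$.
- **(c)** If $a>0$, then $\mathcal T_{a,1}=\{t_k:k\ge0\}$, which is disjoint from $\mathcal T_{a,0}$.
- **(d)** If $a>0$ and $j\ge2$, then $\mathcal T_{a,j}\ne\varnothing$ if and only if $a>\frac{j-1}2$. In particular, $\mathcal T_a=\mathcal T_{a,0}\cup\mathcal T_{a,1}$ for $0<a\le\frac12$.

### 1.2 Prescribed mean curvature

Let $H:(\varepsilon,Y)\mapsto H_\varepsilon(Y)$ belong to $C^1(\mathbb R\times\mathbb R^3)$, with $H_0\equiv1$. Put $\widetilde H=\partial_\varepsilon H_\varepsilon|_{\varepsilon=0}$. For $\xi\in\mathbb R^2=\mathbb R^2\times\{0\}$, consider
$$\mathfrak M(X+\xi+\varphi N)=H_\varepsilon(X+\xi+\varphi N)\ \text{ in }\Omega,\qquad \varphi|_{\partial\Omega}=0. \tag{2}$$
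A *branch through $\xi_0$* is a family of solutions $(\xi_\varepsilon,\varphi_\varepsilon)$, defined for small $|\varepsilon|$ and equal to $(\xi_0,0)$ at $\varepsilon=0$. We require $\xi_\varepsilon$ to be continuous and $\varphi_\varepsilon$ to be a $C^1$ curve in $C^2(\Omega)$. No symmetry is required. We write
$$\langle f,g\rangle=\int_\Omega fg\,x^2\,dt\,d\theta .$$

**Theorem 2.** Let $H_\varepsilon$ be even in $Y_3$, and fix $\xi\in\mathbb R^2$ and $p\in(2,\infty)$. Suppose that either

- **(i)** $T\notin\mathcal T_a$, or
- **(ii)** $T\notin\mathcal T_{a,0}$ and $H_\varepsilon$ depends only on $Y_3$.

Then (2) has solutions $\varphi_\varepsilon\in\mathcal X$ for small $|\varepsilon|$, forming a continuous curve in $\mathcal X$ with $\varphi_0=0$. The curve is $C^1$ in $W^{2,p}(\Omega)$. In case (ii), $\varphi_\varepsilon$ depends only on $t$, and the curve is $C^1$ in $C^2[-T,T]$. In both cases it is $C^1$ in $\mathcal X$ if $H\in C^{1,\beta}_{\rm loc}(\mathbb R\times\mathbb R^3)$ for some $\beta\in(\alpha,1]$.

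**Theorem 3.** Let $T=T_{a,k}$. If $\langle\widetilde H(X+\xi_0),u_0\rangle\ne0$, there is no branch through $\xi_0$. This applies in particular if $k=0$ and $\widetilde H$ has no zeros.

For the last theorem, define
$$Q(Y)=\frac12\Big(\int_0^{Y_1}\widetilde H(s,Y_2,Y_3)\,ds,\ \int_0^{Y_2}\widetilde H(Y_1,s,Y_3)\,ds,\ 0\Big),$$
$$M(\xi)=\int_\Omega Q(X+\xi)\cdot X_t\wedge X_\theta\,dt\,d\theta .$$

**Theorem 4.** Let $a>0$ and $T\in\mathcal T_{a,1}$.

- **(i)** If there is a branch through $\xi_0$, then $\nabla M(\xi_0)=0$.
- **(ii)** Suppose that $T\notin\mathcal T_{a,j}$ for all $j\ge2$, which is automatic when $a\le\frac12$. Let $H_\varepsilon=1+\varepsilon\widetilde H$, with $\widetilde H\in C^2(\mathbb R^3)$ even in $Y_3$. Then through every nondegenerate critical point $\xi_0$ of $M$ there is a branch which is a $C^1$ curve in $\mathbb R^2\times\mathcal X$.

### 1.3 Previous work and what is new

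Theorems 1–4 correspond to Theorems 1.1–1.4 of Caldiroli, Cora and Iacopetti [CCI]. All statements and numbering quoted here are those of the arXiv version. Theirs is the only proof of these four theorems that I know. Degenerate nodoids with fixed boundary were studied earlier, for constant mean curvature, in [KPP].

The proof below simplifies three steps.

1. **The mode $j=0$.** In [CCI], $u_0$ is obtained by differentiating the Delaunay family in $a$. Its formula is derived using the modulus derivative of an elliptic function, with the remark that it can also be checked directly. Its zeros are then located by a separate sign analysis. Here the single identity (5) both produces the solution and locates its zeros.
2. **The modes $j\ge2$.** Using Floquet theory and a Poincaré inequality, [CCI, Corollary 2.6] shows for $a>0$ that $\mathcal T_{a,j}$ is nonempty if $j^2<b^2-1$ and empty if $j^2\ge b^2+1$. Here one convexity argument gives both directions and closes the gap.
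3. **Degenerate existence.** The proof in [CCI] uses a Lyapunov–Schmidt reduction, estimates for differentiated remainders, and a second implicit function argument. Here we substitute $\varphi=\varepsilon\psi$ and apply the implicit function theorem once.

As a by-product, the range $a\le\frac12(\sqrt3-1)$ in [CCI, Theorems 1.1(iv) and 1.4(ii)] becomes $a\le\frac12$. Remark 2 treats larger $a$.

Two assertions of [CCI] cannot be kept literally. First, the open intervals in their Theorem 1.1(i) require $a\ne-\frac12$, as their Lemma 3.1 recognizes. Second, their Theorem 1.2 asserts $C^1$ dependence in $\mathcal X$ for every $H\in C^1$. Remark 1 shows that this is false even for $H\in C^{1,\alpha}_{\rm loc}$, so the condition $\beta>\alpha$ in Theorem 2 is sharp. Everything else in their four theorems is proved here under the original hypotheses or weaker ones.

Several ingredients are classical.

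- The functions $v,w$ below come from translations, and the positivity of $w$ on unduloids is used in [MP].
- Up to normalization, $v,w,y$ are the eigenfunctions sn, cn, dn of Lamé's equation [WW, Chapter 23], although we do not use this fact. Analogous explicit eigenfunctions are used for tori in $\mathbb S^3$ in [C].
- The value $a=\frac12$ is known as the first bifurcation point of complete nodoids [R]; see also [G]. Rossman [R] found the corresponding lowest periodic eigenvalue $-b^2$ numerically. It is explained by the identity $Jy=b^2y$ below.
- Dividing by the small parameter before applying the implicit function theorem is the device of [CR].

No result of these works is used in the proofs.

## 2. Three functions

Set
$$v=\frac{x'}x,\qquad w=\frac{z'}x=x-\frac\gamma x,\qquad y=x+\frac\gamma x .$$
By (1), $v^2+w^2=1$. Also $y^2-w^2=4\gamma=b^2-1$, and
$$v'=1+2\gamma-2x^2-v^2=w^2-2xw=-wy.$$
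Differentiating $w$ and $y$ as well, we obtain
$$v'=-wy,\quad w'=vy,\quad y'=vw,\qquad v^2+w^2=1,\quad v^2+y^2=b^2. \tag{3}$$

The induced metric is $g=x^2(dt^2+d\theta^2)$, and $N=(-w\cos\theta,-w\sin\theta,v)$. Hence $N_t=-(y/x)X_t$ and $N_\theta=-(w/x)X_\theta$. The principal curvatures are therefore $y/x$ and $w/x$, and $\mathfrak M(X)=1$. The standard first variation formula $2L=\Delta_g+|A|^2$, where $A$ is the second fundamental form, becomes
$$2x^2L=J+\partial_\theta^2,\qquad J:=\partial_t^2+w^2+y^2 .$$
Thus $u_j$ is the solution of $Ju=j^2u$ with $u(0)=1$ and $u'(0)=0$.

By (3), $v''=-(w^2+y^2)v$, $\;w''=(v^2-y^2)w$ and $y''=(v^2-w^2)y$. In other words,
$$Jv=0,\qquad Jw=w,\qquad Jy=b^2y. \tag{4}$$

## 3. Proof of Theorem 1

**Step 1: if $a\neq-\frac12$, the zeros of $v'$ are the points $t_k$, $k\in\mathbb Z$.** On $[k\tau,(k+1)\tau]$, the function $x$ moves strictly monotonically between $|a|$ and $1+a$. It passes their geometric mean $\sqrt{|\gamma|}$ once. So $v'=(\gamma^2-x^4)/x^2$ has exactly one zero $c$ in this interval, and $c$ is interior.

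Since $v''=(2v^2-1-b^2)v$, uniqueness for this equation gives $v(2c-t)=v(t)$. Hence $c$ is midway between the consecutive zeros $k\tau$ and $(k+1)\tau$ of $v$.

**Step 2: the mode $j=0$.** If $a=-\frac12$, then $J=\partial_t^2+1$ and $u_0=\cos t$. Otherwise $b\neq0$, and we consider the even function
$$U=v\int_0^tv^2-v',\qquad U(0)=b.$$
Away from $\tau\mathbb Z$, (3) gives
$$\Big(\frac Uv\Big)'=v^2+w^2+y^2+\frac{w^2y^2}{v^2}=\frac{(v^2+w^2)(v^2+y^2)}{v^2}=\frac{b^2}{v^2}. \tag{5}$$
So $U'v-Uv'=b^2$ on $\mathbb R$. In particular, $U$ and $v'$ do not vanish on $\tau\mathbb Z$. Differentiating this identity and using $Jv=0$ gives $JU=0$. Hence $u_0=U/b$.

By (5), the function $U/v=\int_0^tv^2-v'/v$ is strictly increasing on $(k\tau,(k+1)\tau)$. It tends to $-\infty$ at the left endpoint, which is a simple zero of $v$. For $k\ge0$, its value at $t_k$ is $\int_0^{t_k}v^2>0$, by Step 1. It therefore has exactly one zero in the interval, and this zero lies in $(k\tau,t_k)$. This proves (a).

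**Step 3: the mode $j=1$ for $a>0$.** By (4), $u_1=w$. Here $y>0$ and $w=-v'/y$, so (c) follows from Step 1 and (a).

**Step 4: the remaining modes.** Put $(h,m)=(w,1)$ if $a<0$, and $(h,m)=(y,b)$ if $a>0$. In both cases $h=x+|\gamma|/x$ is positive, even and bounded, and $Jh=m^2h$. The quotient $r=u_j/h$ satisfies
$$(h^2r')'=h\,Ju_j-u_j\,Jh=(j^2-m^2)h^2r .$$
In the variable $s=\int_0^th^{-2}$, which ranges over all of $\mathbb R$, this reads
$$r_{ss}=(j^2-m^2)h^4r,\qquad r(0)>0,\quad r_s(0)=0 .$$
If $j\ge m$, then $r$ is convex as long as it is positive, so it never drops below $r(0)$. If $j<m$, then $r$ must vanish somewhere, since no positive function on $\mathbb R$ is strictly concave. As $r$ is even, $\mathcal T_{a,j}\ne\varnothing$ exactly when $j<m$. This proves (b) and (d).

**Step 5: the kernel.** Let $\varphi\in K$ and $j\ge0$. The Fourier coefficients $\int\varphi\, e^{\pm ij\theta}d\theta$ are even solutions of $Ju=j^2u$ that vanish at $T$. They are multiples of $u_j$, and they are zero unless $T\in\mathcal T_{a,j}$. By Step 4, only finitely many $j$ can occur. The reverse inclusion being immediate, we get
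$$K=\operatorname{span}\{u_j\cos j\theta,\ u_j\sin j\theta:\ T\in\mathcal T_{a,j}\}. \tag{6}$$
In particular, $\mathcal T_a=\bigcup_j\mathcal T_{a,j}$. ∎

## 4. Proofs of Theorems 2–4

### 4.1 Standard facts

Let $\mathcal Y$ be the space of functions in $C^{0,\alpha}(\Omega)$ that are even in $t$. Besides the inverse and implicit function theorems, we use three standard facts.

*The Fredholm alternative* [GT, Chapters 6, 8, 9]. Let $f\in C^{0,\alpha}(\Omega)$, respectively $f\in L^p(\Omega)$. The problem $L\varphi=f$, $\varphi|_{\partial\Omega}=0$ has a solution in $C^{2,\alpha}$, respectively $W^{2,p}$, if and only if $\langle f,\kappa\rangle=0$ for all solutions $\kappa$ of the homogeneous problem. These $\kappa$ are smooth. Since $L$ preserves parity in $t$, it follows that
$$L:\mathcal X\cap K^\perp\to\mathcal Y\cap K^\perp\quad\text{is an isomorphism.} \tag{7}$$

*Composition.* Let $k\in\{0,1\}$. The map $Y\mapsto f\circ Y$ from $C^k(\Omega,\mathbb R^n)$ to $C^k(\Omega)$ is continuous if $f\in C^k(\mathbb R^n)$, and is $C^1$ if $f\in C^{k+1}(\mathbb R^n)$. This follows from the chain rule and uniform continuity on compact sets.

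*Quasilinearity.* The expression $P(\varphi)=\mathfrak M(X+\varphi N)-1$ is affine in $D^2\varphi$, with coefficients that are smooth in $(t,\varphi,D\varphi)$ for small $(\varphi,D\varphi)$. So $P$ is smooth near $0$ as a map $C^2\to C^0$, $\;C^{2,\alpha}\to C^{0,\alpha}$, or $W^{2,p}\to L^p$ for $p>2$. By the symmetries of $X$, it preserves evenness in $t$ and independence of $\theta$.

We have $P(0)=0$ and $DP(0)=L$. Since mean curvature is translation invariant, the equation in (2) is
$$P(\varphi)=H_\varepsilon(X+\xi+\varphi N)-1. \tag{8}$$

### 4.2 Proof of Theorems 3 and 4(i)

Along a branch, put $Y_\varepsilon=X+\xi_\varepsilon+\varphi_\varepsilon N$. By (8),
$$\varepsilon^{-1}P(\varphi_\varepsilon)=\int_0^1(\partial_\varepsilon H)(s\varepsilon,Y_\varepsilon)\,ds .$$
Letting $\varepsilon\to0$ gives $L\dot\varphi_0=\widetilde H(X+\xi_0)$, where the dot denotes $d/d\varepsilon$. Since $\dot\varphi_0$ vanishes on $\partial\Omega$, Green's formula yields
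$$\langle\widetilde H(X+\xi_0),\kappa\rangle=0\qquad\text{for all }\kappa\in K. \tag{9}$$

If $T=T_{a,k}$, we may take $\kappa=u_0$. When $k=0$, we have $u_0>0$ on $(-T,T)$, so (9) fails if $\widetilde H$ has no zeros. This proves Theorem 3.

If $T\in\mathcal T_{a,1}$, the components $N_1=-w\cos\theta$ and $N_2=-w\sin\theta$ lie in $K$. So Theorem 4(i) follows from (9) and the formula
$$\partial_iM(\xi)=\langle\widetilde H(X+\xi),N_i\rangle,\qquad i=1,2. \tag{10}$$

To prove (10), first let $\widetilde H$ be smooth. The field $Q$ is horizontal, with divergence $\widetilde H$. The horizontal part of $X_t\wedge X_\theta=x^2N$ is $-xz'\nu$, where $\nu=(\cos\theta,\sin\theta)$. The divergence theorem on horizontal discs gives
$$M(\xi)=-\int_{-T}^Tz'(t)\int_{|\eta|<x(t)}\widetilde H(\xi+\eta,z(t))\,d\eta\,dt .$$
Differentiate in $\xi_i$ and apply the divergence theorem again. The result is $-\int_\Omega xz'\nu_i\,\widetilde H(X+\xi)\,dt\,d\theta$, which is (10).

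If $\widetilde H$ is only continuous, approximate it locally uniformly by smooth functions. Both $M$ and the right side of (10) converge locally uniformly, so $M\in C^1$ and (10) persists. ∎

### 4.3 Proof of Theorem 4(ii)

By (6) and Theorem 1(c), $K=\operatorname{span}\{N_1,N_2\}$. We seek $\varphi=\varepsilon\psi$ with $\psi\in\mathcal X\cap K^\perp$. Equation (8) becomes $\varepsilon G=0$, where
$$G(\varepsilon,\xi,\psi)=\int_0^1DP(s\varepsilon\psi)\psi\,ds-\widetilde H(X+\xi+\varepsilon\psi N).$$
Since $\widetilde H\in C^2$ is even in $Y_3$, §4.1 shows that $G$ is a $C^1$ map into $\mathcal Y$ near every point with $\varepsilon=0$. At such points,
$$G(0,\xi,\psi)=L\psi-\widetilde H(X+\xi).$$

As $\nabla M(\xi_0)=0$, (10) and (7) provide $\psi_0$ with $G(0,\xi_0,\psi_0)=0$. The derivative of $G$ in $(\xi,\psi)$ at this point is
$$B(\eta,\chi)=L\chi-\eta\cdot\nabla\widetilde H(X+\xi_0).$$
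Let $f\in\mathcal Y$ and $\eta\in\mathbb R^2$. By (7), the equation $B(\eta,\chi)=f$ has a solution $\chi\in\mathcal X\cap K^\perp$, necessarily unique, exactly when $f+\eta\cdot\nabla\widetilde H(X+\xi_0)$ is orthogonal to $N_1$ and $N_2$. By the derivative of (10), this condition is
$$D^2M(\xi_0)\,\eta=-\big(\langle f,N_1\rangle,\langle f,N_2\rangle\big).$$
It has exactly one solution $\eta$, because $\xi_0$ is nondegenerate. So $B$ is an isomorphism.

The implicit function theorem gives a $C^1$ curve $(\xi_\varepsilon,\psi_\varepsilon)$ through $(\xi_0,\psi_0)$ with $G(\varepsilon,\xi_\varepsilon,\psi_\varepsilon)=0$. Then $(\xi_\varepsilon,\varepsilon\psi_\varepsilon)$ is the required branch. ∎

### 4.4 Proof of Theorem 2

In case (i), $L:\mathcal X\to\mathcal Y$ is an isomorphism by (7). In case (ii), restrict $\mathcal X$ and $\mathcal Y$ to functions of $t$. Then $L$ is again an isomorphism: solve the ordinary differential equation $L\varphi=f$ with zero Cauchy data at $0$, and add the unique multiple of $u_0$ that makes $\varphi(T)=0$.

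If $H\in C^2$, the implicit function theorem applied to (8) finishes the proof.

For $H\in C^1$, we apply it in weaker spaces $E\to F$. Take $W^{2,p}(\Omega)\to L^p(\Omega)$ in case (i), and $C^2[-T,T]\to C^0[-T,T]$ in case (ii). In both cases the functions are even in $t$, and those in $E$ vanish on the boundary. As above, $L:E\to F$ is an isomorphism. The right side of (8) is a $C^1$ map of $(\varepsilon,\varphi)$ into $F$, and it vanishes at $\varepsilon=0$. We obtain a $C^1$ curve of solutions $\varphi_\varepsilon\in E$ with $\varphi_0=0$.

Put $Y_\varepsilon=X+\xi+\varphi_\varepsilon N$ and $f_\varepsilon=H_\varepsilon(Y_\varepsilon)-1$. Since $E\subset C^1(\Omega)$, the curve $f_\varepsilon$ is continuous in $C^1(\Omega)$, hence in $\mathcal Y$, and $f_0=0$. By the inverse function theorem, $P:\mathcal X\to\mathcal Y$ has a smooth local inverse $S$ at $0$, and $P$ is injective near $0$ in $E$. Therefore $\varphi_\varepsilon=S(f_\varepsilon)$ for small $|\varepsilon|$, and this is a continuous curve in $\mathcal X$.

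Finally, let $H\in C^{1,\beta}_{\rm loc}$ with $\beta>\alpha$. The curve
$$\dot f_\varepsilon=(\partial_\varepsilon H)(\varepsilon,Y_\varepsilon)+\dot\varphi_\varepsilon\,N\cdot\nabla H_\varepsilon(Y_\varepsilon) \tag{11}$$
is continuous in $C^0$ and locally bounded in $C^{0,\beta}$. It is therefore continuous in $C^{0,\alpha}$, by the interpolation inequality
$$\|f\|_{C^{0,\alpha}}\le C\|f\|_{C^0}^{1-\alpha/\beta}\|f\|_{C^{0,\beta}}^{\alpha/\beta}.$$
So $f_\varepsilon$ is $C^1$ in $\mathcal Y$, and $\varphi_\varepsilon=S(f_\varepsilon)$ is $C^1$ in $\mathcal X$. ∎

## 5. Two remarks

Neither remark is needed for the proofs above.

**Remark 1 (the condition $\beta>\alpha$ is sharp).** Let
$$H_\varepsilon(Y)=1+\varepsilon(\varepsilon^2+Y_3^2)^{\alpha/2}.$$
This function is even in $Y_3$ and independent of $Y_1,Y_2$. Its first derivatives are homogeneous of degree $\alpha$ in $(\varepsilon,Y_3)$ and smooth where $(\varepsilon,Y_3)\neq0$. Hence $H\in C^{1,\alpha}_{\rm loc}$.

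Suppose that, for some fixed $\xi$, problem (2) had a $C^1$ curve of solutions in $\mathcal X$ with $\varphi_0=0$. Then $f_\varepsilon=P(\varphi_\varepsilon)$ would be $C^1$ in $\mathcal Y$. By (11), $\dot f_\varepsilon\in C^1(\Omega)$ for $\varepsilon\ne0$, whereas $\dot f_0=|z(t)|^\alpha$. Since $z'(0)=1+a$, the Hölder quotients at $t=0$ give
$$\|\dot f_\varepsilon-\dot f_0\|_{C^{0,\alpha}}\ge(1+a)^\alpha\qquad(\varepsilon\ne0).$$
This contradicts the continuity of $\dot f_\varepsilon$.

**Remark 2 (Theorem 4(ii) for $a>\frac12$).** For $T=t_0$, the hypothesis $T\notin\bigcup_{j\ge2}\mathcal T_{a,j}$ holds for every $a>0$. Indeed, if $u_j(\pm t_0)=0$ with $j\ge2$, Sturm's comparison theorem would give a zero of $w$ in $(-t_0,t_0)$, and there is none.

For $T=t_k$ with $k$ fixed, the hypothesis holds for all $a$ outside a locally finite subset of $(0,\infty)$. To see this, note that (1) gives
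$$\tau=\int_0^{\pi/2}\big((1+a)^2\cos^2s+a^2\sin^2s\big)^{-1/2}\,ds .$$
So $a\mapsto u_j(t_k)$ is real analytic on $(0,\infty)$. For $j\ge2$ it does not vanish on $(0,\frac12]$, so its zeros are locally finite. By Theorem 1(d), only finitely many $j$ matter on any bounded range of $a$.
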